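\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\St}{\mathcal{K}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sRep}{\mathrm{sRep}}
\newcommand{\pf}{\medskip\noindent{\it Proof}. }

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\begin{document}

\centerline{\Large\bf The localized stable category of $\bf Gl(m\vert n)$}
\smallskip
\centerline{\Large\bf A short proof of Weissauer's theorem}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Fix a field $k$ of characteristic zero and integers $m\geq n\geq 1$. Put
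$G=Gl(m\vert n)$, $G_0=Gl(m)\times Gl(n)$ and $H=Gl(d)$, where $d=m-n$.
Let $\T$ be the tensor category of finite dimensional algebraic
representations of $G$ whose parity is given by $\sigma=(1,-1)\in G_0$.
Pass to the stable category of $\T$, invert the nonzero homogeneous elements
of $R=\Ext^\bullet_\T(\one,\one)$, and split idempotents. The result is a
triangulated tensor category $\B$, linear over a field $K$.

The main theorem of Weissauer's paper [W] gives a tensor equivalence
$$ \varphi:\ \B\ \longrightarrow\ \sRep_K(H) $$
with the category of finite dimensional super representations of $H$ over $K$.
It also says that a maximal atypical simple object $L(\lambda)$ goes to
$m(\lambda)>0$ copies of one irreducible representation, all of the same
parity, and that this representation depends only on the block of $\lambda$.
We give a short proof of this theorem (section \ref{main}) and of the formula
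of [W] for $m(\lambda)$ (section \ref{mult}).

The method is to evaluate cochains at a point. Cochains for
$\Ext_\T(\one,M)$ are equivariant polynomial maps from the odd part of $Lie(G)$
to $M$. After localization their domain is a single $G_0$-orbit. Evaluation
at a point of this orbit yields the equivalence $\varphi$, with no information
on simple objects. Cochains for $\Ext_\T(V(\mu),M)$, where $V(\mu)$ is a Kac
module, are equivariant polynomial maps on the space of $m\times n$ matrices.
A Borel subgroup of $G_0$ has an open orbit there. Evaluation at a point of
that orbit shows that, for simple $M$ and very negative $\mu$, these Ext groups
give the multiplicities in $\varphi(M)$. One induction computes them, and it
yields positivity, parity and the value of $m(\lambda)$ together.

The proof in [W] uses the Brundan--Stroppel description of $\T$ and of its Ext
groups [BS2], [BS4], support varieties of simple modules, a homotopy category,
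and four algorithms on cup diagrams. We use none of these. The representation
theory we quote is listed in (F1)--(F4) of section \ref{weights}.

Parts of the theorem have other proofs. The nonvanishing of the superdimension,
conjectured by Kac and Wakimoto, is due to Serganova [Se]. Heidersdorf and
Weissauer [HW] recover $m(\lambda)$ by computing the Duflo--Serganova functor on
all simple $Gl(n\vert n)$-modules. Gorelik and Heidersdorf [GH] have a shorter
method for such computations, developed for $\mathfrak{osp}$; see [GHSS, section 12]
for a survey. It commutes that functor with translation functors, treats the
cases of small rank separately, and iterates through smaller supergroups.
Chmutov, Karpman and Reif [CKR] deduce the superdimension from the character
formula of Su and Zhang [SZ], in which $m(\lambda)$ already appears as the
maximal size of a Kazhdan--Lusztig polynomial. These works do not treat $\B$.
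The argument below needs no character formula, no smaller supergroups and no
separate cases of small rank.

Several ingredients are known, and we include their proofs for completeness.
The lemmas of section \ref{trans} are in [Br] and [BS4, section 2], and the use
of self-duality there follows Jantzen. The recursion in section \ref{ext} is
that of Lascoux and Sch\"utzenberger [LS], obtained by translation functors in
the manner of Enright and Shelton [EnS]; compare [Br] and [BS2, section 5]. Our
$\varphi$ is a Duflo--Serganova functor for an odd element with semisimple
square, as in [SS] and [ES]. The closest predecessors of the two evaluation
lemmas \ref{eval} and \ref{open} are the localization theorem
[BKN, theorem 4.4.1] and the sheaves of [GHSS, section 11]. What we add is these
two lemmas and their use to reduce the whole theorem to the recursion.

Two details in [W] need correction. The field $K=\End_\B(\one)$ has
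transcendence degree $n-1$ rather than $n$. For $m>n$ the closed formula for the
parity needs an extra term. The remarks in section \ref{main} explain both
points, and deduce the theorem over the larger field used in [W].

\section{Weights}\label{weights}

Write $Lie(G)=\g=\g_{-1}\oplus\g_0\oplus\g_1$ with $\g_1=\Hom(k^n,k^m)$ and
$\g_{-1}=\Hom(k^m,k^n)$, and put $\g_{odd}=\g_1\oplus\g_{-1}$. Let
$X=k^{m\vert n}$, and let $M^\vee$ denote the tensor dual of $M$. For a weight
$\nu\in\Z^{m+n}$ put
$$ \vert\nu\vert=\nu_1+\dots+\nu_m\ ,\qquad p(\nu)=\nu_{m+1}+\dots+\nu_{m+n}\ . $$
A dominant weight $\lambda$ defines an irreducible $G_0$-module $L_0(\lambda)$,
the Kac module $V(\lambda)=U(\g)\otimes_{U(\g_0\oplus\g_1)}L_0(\lambda)$, and
its unique simple quotient $L(\lambda)$. These are all the simple objects of
$\T$. The weights $\nu$ of $V(\lambda)/L_0(\lambda)$ satisfy
$\vert\nu\vert<\vert\lambda\vert$. Hence $L(\lambda)$ occurs once in
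$V(\lambda)$, and the other constituents $L(\nu)$ have
$\vert\nu\vert<\vert\lambda\vert$.

{\it Diagrams}. Following [BS4], consider the sets
$$ I_\times=\{\lambda_i-i+1 \mid 1\leq i\leq m\}\ ,\qquad
   I_\circ=\{j-m-\lambda_{m+j}\mid 1\leq j\leq n\}\ . $$
An integer gets the label $\vee$ if it lies in both sets, $\times$ if only in
$I_\times$, $\circ$ if only in $I_\circ$, and $\wedge$ if in neither. The labels
$\times$ and $\circ$ with their positions form the {\it core} of $\lambda$. The
other positions are {\it free}.

The weight $\lambda$ is {\it maximal atypical} if it has $n$ labels $\vee$. Its
core then consists of crosses at the positions $\rho_i-i+1$, $1\leq i\leq d$,
for a unique highest weight $\rho=\rho(\lambda)$ of $H$. We also write $\rho$
for the irreducible representation with this highest weight. The {\it ground
state} $\lambda_0$ has the same core as $\lambda$, with its labels $\vee$ at the
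$n$ positions just left of the leftmost cross. For $m=n$ put $\lambda_0=0$.

{\it Two numbers}. For any dominant $\lambda$ put
$$ \ell(\lambda)=\sum_{a\text{ labelled }\vee}
   \bigl(a-\#\{\text{core labels left of }a\}\bigr)\ . $$
Omitting the core from the diagram leaves a word in $\vee$ and $\wedge$. Define
$m(\lambda)$ as the number of ways to remove every $\vee$ from this word by
successive deletions of an adjacent pair $\vee\wedge$. The rightmost $\vee$
always belongs to such a pair, so $m(\lambda)\geq1$. If there is no $\vee$, then
$m(\lambda)=1$. Also $m(\lambda_0)=1$.

{\it Standard facts}. For (F1) and (F2) see [Br, section 4], for (F3) see
[CW, section 2.2], and for (F4) see [BKN, section 2]. The second complex in (F4)
comes from Shapiro's lemma for $\g_0\oplus\g_1\subset\g$. Everything is split
over $\mathbb{Q}$, so the field $k$ plays no role.

\begin{itemize}
\item[(F1)] $\T$ has enough projectives. They coincide with the injectives and
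form a tensor ideal.
\item[(F2)] $\T$ has an exact contravariant duality $M\mapsto M^*$ which respects
tensor products and fixes the simple objects.
\item[(F3)] $L(\lambda)$ and $L(\mu)$ have the same central character if and only
if $\lambda$ and $\mu$ have the same core. Hence $\T=\bigoplus_c\T_c$, where $c$
runs over the cores.
\item[(F4)] $\Ext_\T^\bullet(\one,M)$ and $\Ext_\T^\bullet(V(\mu),M)$ are, as
$\delta$-functors in $M$, the cohomology of the complexes
$$ C(M)=(k[\g_{odd}]\otimes M)^{G_0}\qquad\text{and}\qquad
   \Hom_{G_0}\bigl(L_0(\mu),\,k[\g_1]\otimes M\bigr)\ . $$
Both are graded by polynomial degree. On polynomial maps $f$ with values in $M$
the differential is $(\partial f)(\xi)=\xi\cdot f(\xi)$. The ring
$R=k[\g_{odd}]^{G_0}$ acts on $C(M)$ by multiplication.
\end{itemize}

\section{Translation functors}\label{trans}

Fix a core $c$ and a free position $i$. We define a new core $c'$ in two cases.
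\begin{itemize}
\item[(a)] The position $i+1$ carries a core label. Move this label to $i$. For
$\lambda$ with core $c$, let $\lambda'$ arise by exchanging the labels at $i$ and
$i+1$.
\item[(b)] The position $i+1$ is free, and weights with core $c$ have at least one
$\vee$. Add $\times$ at $i$ and $\circ$ at $i+1$. Each weight $\lambda'$ with core
$c'$ comes from two weights $\lambda_{\vee\wedge}$ and $\lambda_{\wedge\vee}$ with
core $c$, which have the indicated labels at $i,i+1$ and agree with $\lambda'$
elsewhere.
\end{itemize}
Put $X'=X$ if a label $\circ$ is moved in case (a), and $X'=X^\vee$ otherwise.
Tensoring with $X'$, respectively with its dual, and projecting gives exact
biadjoint functors $E:\T_c\to\T_{c'}$ and $F:\T_{c'}\to\T_c$. In particular
$\Ext^j_\T(FM',M)=\Ext^j_\T(M',EM)$.

\begin{Lemma}\label{kac}
In case (a), $EV(\lambda)=V(\lambda')$ and $FV(\lambda')=V(\lambda)$. In case (b),
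$EV(\lambda_{\vee\wedge})=EV(\lambda_{\wedge\vee})=V(\lambda')$, the functor $E$
kills the other Kac modules in $\T_c$, and there is an exact sequence
$$ 0\to V(\lambda_{\wedge\vee})\to FV(\lambda')\to V(\lambda_{\vee\wedge})\to0\ . $$
\end{Lemma}

\pf The module $V(\lambda)\otimes X$ is induced from $L_0(\lambda)\otimes X$, and
$k^m\subset X$ is stable under $\g_0\oplus\g_1$. Apply Pieri's rule. We get a
submodule which is the sum of the Kac modules obtained by moving one element of
$I_\times$ a step to the right. The quotient is the sum of those obtained by
moving one element of $I_\circ$ a step to the left. A move is allowed if its
target is not already in the same set. For $X^\vee$ there is a similar filtration
with both directions reversed. Only moves between $i$ and $i+1$ connect the cores
$c$ and $c'$, and these are the ones listed. QED

\begin{Lemma}\label{simple}
In case (a), $EL(\lambda)=L(\lambda')$. In case (b),
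$EL(\lambda_{\vee\wedge})=L(\lambda')$, and $E$ kills the other simple objects
of $\T_c$.
\end{Lemma}

\pf By (F2), $EL(\lambda)$ is a self-dual quotient of $EV(\lambda)$. If it is not
zero, then $EV(\lambda)=V(\lambda')$, and its cosocle and socle are both
$L(\lambda')$. This constituent occurs only once, so $EL(\lambda)=L(\lambda')$.

Suppose $EV(\lambda)=V(\lambda')$. By exactness, exactly one composition factor
$L(\nu)$ of $V(\lambda)$ is sent to $L(\lambda')$, and then $\nu'=\lambda'$. In
case (a) this forces $\nu=\lambda$. In case (b) take
$\lambda=\lambda_{\vee\wedge}$. Since
$\vert\lambda_{\wedge\vee}\vert>\vert\lambda_{\vee\wedge}\vert$, we get
$\nu=\lambda_{\vee\wedge}$. Next take $\lambda=\lambda_{\wedge\vee}$. To conclude
$EL(\lambda_{\wedge\vee})=0$, it is enough to show that $L(\lambda_{\vee\wedge})$
occurs in $V(\lambda_{\wedge\vee})$.

By Pieri's rule, $\g_{-1}\otimes L_0(\lambda_{\wedge\vee})\subset
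V(\lambda_{\wedge\vee})$ contains a copy $U$ of $L_0(\lambda_{\vee\wedge})$. In
terms of matrix units the Casimir element of $\g$ is
$$ \Omega=\Omega_0+2\sum_{a\leq m<b}e_{ba}e_{ab}\ ,\qquad
   \Omega_0\ \text{central in }U(\g_0)\ . $$
So $\Omega$ acts on any $V(\nu)$ by the scalar by which $\Omega_0$ acts on
$L_0(\nu)$. Our two weights have the same core, hence $\Omega=\Omega_0$ on $U$.
Thus $\sum e_{ba}(e_{ab}u)=0$ for $u\in U$. The vectors $e_{ab}u$ lie in
$L_0(\lambda_{\wedge\vee})$, so they all vanish by the Poincar\'e--Birkhoff--Witt
theorem. Therefore $U$ generates a nonzero quotient of
$V(\lambda_{\vee\wedge})$. QED

\section{Ext groups of Kac modules}\label{ext}

Abbreviate $\mathcal{E}^j(\mu,\lambda)=\Ext^j_\T(V(\mu),L(\lambda))$, and let
$\mathcal{E}(\mu,\lambda)$ be the sum over all $j$.

\begin{Proposition}\label{count}
Suppose that $\mu$ and $\lambda$ have the same core, and that every $\vee$ of $\mu$
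lies left of every $\vee$ of $\lambda$. Then $\mathcal{E}(\mu,\lambda)$ has
dimension $m(\lambda)$ and is concentrated in degrees
$j\equiv\ell(\lambda)-\ell(\mu)$ modulo $2$.
\end{Proposition}

\pf In degree $j$ the weights $\nu$ of $k[\g_1]\otimes L(\lambda)$ satisfy
$\vert\nu\vert\leq\vert\lambda\vert-j$. So (F4) gives, for any two dominant weights,
\begin{equation}\label{van}
\mathcal{E}^j(\mu,\lambda)=0\qquad\text{for }\ j>\vert\lambda\vert-\vert\mu\vert\ .
\end{equation}
We use induction on the number of labels $\vee$. If there is none, then
$\mu=\lambda$, and $\mathcal{E}(\lambda,\lambda)=k$ in degree $0$ by (\ref{van}).

Now suppose there is a label $\vee$. In case (a) of section \ref{trans}, the two
lemmas give $\mathcal{E}^j(\mu,\lambda)=\mathcal{E}^j(\mu',\lambda')$. This move
preserves $m(\lambda)$, $\ell(\lambda)$, $\ell(\mu)$ and the hypothesis. Repeating
it, we may assume that the whole core lies left of all labels $\vee$ of both
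weights.

Let $i_0$ be the position of the rightmost $\vee$ of $\mu$. For $i\geq i_0$ let
$\mu(i)$ arise from $\mu$ by moving this label to $i$. We show by descending
induction on $i$ that $\mathcal{E}(\mu(i),\lambda)$ lives in degrees congruent to
$\ell(\lambda)-\ell(\mu(i))$. For large $i$ it is zero by (\ref{van}).

The weights $\mu(i)$ and $\mu(i+1)$ have the labels $\vee\wedge$ and $\wedge\vee$
at $i,i+1$. Case (b) of lemma \ref{kac} and adjunction therefore give exact sequences
$$ \mathcal{E}^{j-1}(\mu(i+1),\lambda)\to\mathcal{E}^j(\mu(i),\lambda)\to
   \mathcal{D}^j\to\mathcal{E}^j(\mu(i+1),\lambda)\ , $$
which form one long exact sequence. Here
$\mathcal{D}^j=\Ext^j_\T(V(\mu(i)'),EL(\lambda))$.

By lemma \ref{simple}, $\mathcal{D}=0$ unless $\lambda$ has $\vee\wedge$ at $i,i+1$.
If it does, then $\mathcal{D}=\mathcal{E}(\mu(i)',\lambda')$, and this pair of weights
satisfies the hypothesis with one $\vee$ less. So $\mathcal{D}$ has dimension
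$m(\lambda')$ and lives in degrees congruent to
$$ \ell(\lambda')-\ell(\mu(i)')\ \equiv\ \ell(\lambda)-\ell(\mu(i))\ . $$
Indeed both sums lose the same term, and the other terms change by $0$ or $2$.

Since $\ell(\mu(i+1))=\ell(\mu(i))+1$, the space $\mathcal{E}(\mu(i+1),\lambda)$ lives
in the opposite parity. So the last arrow is zero for every $j$. This proves the
parity claim for $\mu(i)$, and also
$$ \dim\mathcal{E}(\mu(i),\lambda)=\dim\mathcal{E}(\mu(i+1),\lambda)+\dim\mathcal{D}\ . $$
Sum over $i\geq i_0$. Then $\dim\mathcal{E}(\mu,\lambda)$ is the sum of the
$m(\lambda')$ over all adjacent pairs $\vee\wedge$ of $\lambda$. This is
$m(\lambda)$, counted according to the first deletion. QED

\section{The localization $\B$}\label{loc}

Write elements of $\g_{odd}$ as pairs $(A,B)\in\g_1\oplus\g_{-1}$. By classical
invariant theory $R=k[\zeta_2,\zeta_4,\dots,\zeta_{2n}]$, where $\zeta_{2i}$ is the
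$i$-th elementary symmetric function of the eigenvalues of the $n\times n$ matrix
$BA$. Let $S$ be the set of nonzero homogeneous elements of $R$. Then
$$ S^{-1}R=K[\zeta_2^{\pm1}]\ ,\qquad
   K=k(\zeta_4/\zeta_2^2,\dots,\zeta_{2n}/\zeta_2^n)\ . $$

Let $\St$ be the stable category of $\T$. The category $S^{-1}\St$ has the same
objects. Its morphisms $M\to M'$ are the fractions $f/s$, where $s\in S$ has some
degree $j$ and $f\in\Hom_\St(M,M'[j])$. By [Ba, theorem 3.6] it is the Verdier
quotient of $\St$ by the thick tensor ideal generated by the cones of the $s\in S$.
As in [W], $\B$ is its idempotent completion. We can always take $j>0$, so
$$ \Hom_\B(\one,M)=\bigl(S^{-1}\Ext_\T^\bullet(\one,M)\bigr)^0\ ,\qquad
   \End_\B(\one)=K\ . $$

{\it The generic point}. Let $u_1,\dots,u_m$ and $w_1,\dots,w_n$ be the standard
bases of $k^m$ and $k^n$, and put $v_j=u_{m+1-j}$ for $1\leq j\leq n$. The group $H$
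acts on the span of $u_1,\dots,u_d$. Let $D\subset G_0$ be the torus of rank $n$ which
fixes $u_1,\dots,u_d$ and multiplies $v_j$ and $w_j$ by the same factor for each $j$.
Define $y\in\g_1$ by $y(w_j)=v_j$.

Choose $z\in\g_{-1}\otimes K$ so that $z$ kills $u_1,\dots,u_d$ and $zy$ is the
companion matrix with invariants $\zeta_{2i}/\zeta_2^i$. Put $x=y+z$. Then $H$ fixes
$x$, and
$$ s(x)=s/\zeta_2^{\deg(s)/2}\neq0\qquad\text{for all }s\in S\ . $$
Let $t_1,\dots,t_n\in\overline K$ be the eigenvalues of $zy$. They are linearly
independent over $\mathbb{Q}$. Otherwise the product of all permutations of a linear
relation would be a nonzero homogeneous symmetric polynomial, and so would give an
$s\in S$ with $s(x)=0$.

In particular the $t_j$ are distinct and nonzero. Suppose $(A,B)$ is a point over
$\overline K$ with the same invariants as $x$. Then $\overline K{}^m$ is the direct sum
of $\ker B$ and $\mathrm{im}\,A$. Using an eigenbasis of $BA$, its image under $A$ and
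a basis of $\ker B$, we conjugate $(A,B)$ to the normal form
\begin{equation}\label{nf}
w_j\mapsto v_j\ ,\qquad v_j\mapsto t_jw_j\ ,\qquad u_1,\dots,u_d\mapsto0\ .
\end{equation}
For $x$ itself this conjugation can be chosen to centralize $H$ and $y$. Whenever we
work over $\overline K$, we assume that $x$ is in normal form. Its stabilizer in $G_0$
is then $H\times D$, and $x^2=\frac12[x,x]$ is the element $(t_1,\dots,t_n)$ of $Lie(D)$.

Hence $x^2$ acts semisimply on $M\otimes K$ for every $M\in\T$. Let $M^{x^2}$ be its
kernel. By the independence of the $t_j$, over $\overline K$ this is the space $M^D$ of
$D$-invariants.

{\it The functor}. On $M^{x^2}$ the odd operator $x$ has square zero and commutes with
$H$. Define
$$ \varphi(M)=\text{cohomology of $x$ on }M^{x^2}\ \ \in\ \sRep_K(H)\ . $$
Since $M\mapsto M^{x^2}$ is exact, $\varphi$ takes short exact sequences to exact
hexagons. From (\ref{nf}) we see that $\varphi(X)=K^d$ is the standard representation.

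Moreover $\varphi$ is a symmetric tensor functor. Over $\overline K$ the complex
$(M\otimes M')^{x^2}$ is the sum of the products $M_t\otimes M'_{-t}$ of eigenspaces of
$x^2$. On such a summand the anticommutator of $x$ and $x\otimes1$ is $2t$. So the
summands with $t\neq0$ are acyclic, and the K\"unneth formula for $t=0$ gives
$\varphi(M)\otimes\varphi(M')\cong\varphi(M\otimes M')$.

\begin{Lemma}\label{eval}
The map $f/s\mapsto f(x)/s(x)$ is an isomorphism from $\Hom_\B(\one,M)$ to the space
$\varphi(M)_+^H$ of even $H$-invariants.
\end{Lemma}

\pf View $K$ as an $R$-algebra by evaluation at $x$. It is the field of fractions of
$R/(\zeta_2-1)$. Let $Y$ be the fibre of $\g_{odd}\to\mathrm{Spec}(R)$ over this
$K$-point. The ring $K[Y]=k[\g_{odd}]\otimes_RK$ is a localization of the coordinate
ring of the smooth quadric $\zeta_2=1$, so $Y$ is reduced. By (\ref{nf}) its geometric
points form a single orbit. In characteristic zero this means that $Y=G_{0,K}/Z$, where
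$Z$ is the stabilizer of $x$.

Since $G_0$ is reductive, taking invariants commutes with $\otimes_RK$. Evaluation at
$x$ thus gives an isomorphism
$$ C(M)\otimes_RK\ =\ (K[Y]\otimes M)^{G_0}\ \cong\ (M\otimes K)^Z\ =\ (M^{x^2})^H\ . $$
It carries $\partial$ to $x$. Because $\sigma$ acts on $\g_{odd}$ by $-1$, a cochain of
degree $j$ has values of parity $j$. The left side is $S^{-1}C(M)/(\zeta_2-1)$, which
is the $2$-periodic complex $S^{-1}C(M)$ regarded as a $\Z/2$-graded complex.
Localization and $H$-invariants are exact, so even cohomology gives the claim. QED

\begin{Theorem}\label{equiv}
The functor $\varphi$ induces an equivalence $\B\to\sRep_K(H)$ of $K$-linear symmetric
tensor categories, under which the suspension becomes the parity shift.
\end{Theorem}

\pf If $P$ is projective, then $\Ext_\T^j(\one,P^\vee\otimes P)=0$ for $j>0$ by (F1).
Lemma \ref{eval} gives $\End_H(\varphi(P))=0$, hence $\varphi(P)=0$. So $\varphi$ factors
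through $\St$, and the connecting maps identify $\varphi(M[1])$ with the parity shift of
$\varphi(M)$.

Evaluation at $x$ is a natural map of complexes $C(M)\to M^{x^2}$, so it commutes with
connecting maps. A class $f\in\Ext_\T^j(\one,M)$ with $j>0$ is the image of $id_\one$
under $j$ connecting maps. Hence $\varphi$ sends the morphism $f:\one\to M[j]$ to the
vector $f(x)$, up to a sign depending only on $j$. In particular $\varphi$ inverts all
$s\in S$. It therefore extends to a tensor functor on $S^{-1}\St$ and on $\B$.

On $\Hom_\B(\one,M)$ this functor is the bijection of lemma \ref{eval}, which for
$M=\one$ is the identity of $K$. By rigidity it is fully faithful. Its essential image
contains $K^d$, the dual of $K^d$ and the odd line. It is closed under tensor products,
direct sums and direct summands. So it is all of $\sRep_K(H)$. QED

\section{The open orbit}

Fix a highest weight $\rho$ of $H$ and an object $M\in\T$. Consider the finite
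dimensional super vector space
$$ W=\Hom_H(\rho,M^D)\ . $$
It has the differential $y$ and, over $\overline K$, also the differential $x$. Write
$h^\epsilon(y)$ and $h^\epsilon(x)$ for the dimensions of their cohomology in parity
$\epsilon\in\Z/2$. Thus $h^\epsilon(x)$ is the multiplicity of $\rho[\epsilon]$ in
$\varphi(M)$. Put
$$ \mu_N=(\rho_1,\dots,\rho_d,-N,-2N,\dots,-nN\,;\ nN,\dots,2N,N)\ . $$
For large $N$ this weight is dominant and maximal atypical, with $\rho(\mu_N)=\rho$. All
its labels $\vee$ tend to $-\infty$ as $N$ grows.

\begin{Lemma}\label{open}
For all sufficiently large $N$,
$$ h^\epsilon(y)\ =\sum_{j\,\equiv\,\epsilon+p(\mu_N)}\dim\Ext^j_\T(V(\mu_N),M)\ . $$
\end{Lemma}

\pf Let $Q\subset G_0$ and $Q_H\subset H$ be the upper triangular Borel subgroups. Take
highest weight vectors in (F4). The Ext groups are then the cohomology of the complex of
polynomial maps $f:\g_1\to M$ of weight $\mu_N$, that is, with
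\begin{equation}\label{semi}
q\cdot f(A)=\mu_N(q)\,f(qA)\qquad\text{for all }q\in Q\ .
\end{equation}
Here $q=(q_1,q_2)$ acts on the $m\times n$ matrix $A$ by $q_1Aq_2^{-1}$.

Let $\Delta_r(A)$ be the minor formed from the last $r$ rows and the first $r$ columns.
The product $\Delta=\Delta_1\cdots\Delta_n$ has weight $\mu_1-\mu_0$. By Gaussian
elimination the set $\{\Delta\neq0\}$ is the orbit $Qy$. The equation $q_1y=yq_2$ shows
that the stabilizer of $y$ in $Q$ is $Q_H\times D$. On this stabilizer every $\mu_N$
restricts to the character which is $\rho$ on $Q_H$ and trivial on $D$. The vectors of $M$
on which $Q_H\times D$ acts by this character form the space $W$.

So $f\mapsto f(y)$ maps our complex to $(W,y)$. It is injective because $Qy$ is dense.
Conversely, $w\in W$ defines a regular map $f_w(qy)=\mu_0(q)^{-1}\,q\cdot w$ on
$\{\Delta\neq0\}$. For large $N$ the map $\Delta^Nf_w$ is a polynomial. It satisfies
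(\ref{semi}), and its value at $y$ is $\pm w$. Since $W$ has finite dimension, evaluation
at $y$ is an isomorphism of complexes for all large $N$. Finally, (\ref{semi}) for
$q=\sigma$ shows that a cochain of degree $j$ has values of parity $j+p(\mu_N)$. QED

\begin{Lemma}\label{deform}
If $h^0(y)=0$ or $h^1(y)=0$, then $h^\epsilon(x)=h^\epsilon(y)$ for both parities.
\end{Lemma}

\pf Grade $W$ by $\vert\nu\vert$, where $\nu$ runs over the weights of $M$. Then $y$ has
degree $1$ and $z$ has degree $-1$, so $y$ is the leading term of $x=y+z$. On each parity
component of $W$ the rank of $x$ is therefore at least the rank of $y$. This gives
$h^\epsilon(x)\leq h^\epsilon(y)$. For both differentials $h^0-h^1$ is the superdimension
of $W$, and the claim follows. QED

\section{The main theorem}\label{main}

For maximal atypical $\lambda$, let $\kappa(\lambda)$ be the number of pairs consisting
of a label $\times$ and a label $\vee$ to the right of it.

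{\bf Main Theorem} (Weissauer). {\it The rigid triangulated tensor category $\B$ is
semisimple abelian, and $\varphi$ is a $K$-linear tensor equivalence from $\B$ to
$\sRep_K(Gl(m-n))$. If $\lambda$ is not maximal atypical, then $\varphi(L(\lambda))=0$.
If $\lambda$ is maximal atypical, then
$$ \varphi(L(\lambda))\ \cong\ m(\lambda)\cdot\rho(\lambda)\,[\,p(\lambda)+\kappa(\lambda)\,] $$
with $m(\lambda)\geq1$. In terms of the ground state $\lambda_0$ of its block,
$$ L(\lambda)\ \cong\ m(\lambda)\cdot L(\lambda_0)\,[\,\ell(\lambda)-\ell(\lambda_0)\,]
   \qquad\text{in }\B\ . $$}

\pf The first sentence follows from theorem \ref{equiv}. For the rest, fix $\rho$ and
apply lemmas \ref{open} and \ref{deform} to $M=L(\lambda)$ with $N$ large.

If $\lambda$ and $\mu_N$ have different cores, all Ext groups vanish by (F3). Then $\rho$
does not occur in $\varphi(L(\lambda))$ in either parity. Otherwise $\lambda$ is maximal
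atypical and $\rho=\rho(\lambda)$. Now proposition \ref{count} applies. It shows that
$\rho$ occurs exactly $m(\lambda)$ times, always with the parity
$p(\mu_N)+\ell(\mu_N)+\ell(\lambda)$.

Let $\nu$ be any maximal atypical weight, with labels $\vee$ at $a_1,\dots,a_n$. By
definition $p(\nu)=\sum_j(j-m-a_j)$ and $\ell(\nu)=\sum_ja_j-\kappa(\nu)$. So
$p(\nu)+\ell(\nu)+\kappa(\nu)$ does not depend on $\nu$. Since $\kappa(\mu_N)=0$, the
parity just found is $p(\lambda)+\kappa(\lambda)$. The same identity shows that it differs
from the parity for $\lambda_0$ by $\ell(\lambda)-\ell(\lambda_0)$. Together with
$m(\lambda_0)=1$ this gives the last formula. QED

{\it Remark 1}. In [W] the functor $\varphi$ is restriction to $H\times Gl(n\vert n)$,
followed by the equivalence for $Gl(n\vert n)$. Our functor has the same description,
because $x$ lies in $\mathfrak{gl}(n\vert n)\otimes K$.

{\it Remark 2}. In [W] the letter $K$ denotes $\mathrm{Quot}(R)$, which is our
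$K(\zeta_2)$. Morphisms of $\B$ are fractions of degree zero, so $\B$ itself is linear only
over the smaller field. Allowing all fractions of even degree, with arbitrary nonzero
denominators in $R$, amounts to extending scalars from $K$ to $\mathrm{Quot}(R)$. Since $H$
is split, the theorem then holds verbatim over $\mathrm{Quot}(R)$.

{\it Remark 3}. The shift $\ell(\lambda)-\ell(\lambda_0)$ is the parity described in the
proof in [W], through the Bruhat distance from the ground state. Elsewhere [W] equates the
parity with $p(\lambda)$. This is correct for $m=n$, where $\kappa=0$ and $\lambda_0=0$, but
not in general. For $Gl(2\vert1)$ the simple module $Ber\otimes X^\vee=L(1,1;-2)$ lies in
the block of $\one$. It has $p(\lambda)=-2$ and superdimension $-1$, in agreement with
$\kappa(\lambda)=1$.

\section{Multiplicities}\label{mult}

Read $\vee$ and $\wedge$ as opening and closing brackets, and join matching brackets by
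cups. An outermost cup together with the cups inside it is a {\it sector}. For a cup $C$
let $n_C$ be the number of cups inside $C$, including $C$ itself.

\begin{Corollary}
Let $\lambda$ be maximal atypical, with sectors $\Sigma_1,\dots,\Sigma_r$ consisting of
$n_1,\dots,n_r$ cups. Then
$$ m(\lambda)\ =\ \binom{n}{n_1,\dots,n_r}\prod_{i=1}^rm(\Sigma_i)\ =\ \frac{n!}{\prod_Cn_C}\ . $$
In particular $1\leq m(\lambda)\leq n!$, and
$$ \mathrm{sdim}\,L(\lambda)\ =\ (-1)^{p(\lambda)+\kappa(\lambda)}\,m(\lambda)\,
   \dim\rho(\lambda)\ \neq\ 0\ . $$
All other simple objects of $\T$ have superdimension zero.
\end{Corollary}

\pf An adjacent pair $\vee\wedge$ is a cup with no cup inside it, and deleting it leaves
the other cups unchanged. So $m(\lambda)$ counts the orderings of the cups in which each cup
comes after all cups inside it. Such an ordering is a shuffle of orderings of the sectors,
which gives the first formula. Within a sector the outer cup must come last, so the second
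formula follows by induction. The statements on superdimensions hold because the tensor
functor $\varphi$ preserves dimensions. QED

\bigskip
\centerline{\bf References}

[Ba] Balmer P., Spectra, spectra, spectra -- tensor triangular spectra versus Zariski
spectra of endomorphism rings, Algebr. Geom. Topol. 10 (2010), 1521--1563

[BKN] Boe B.D., Kujawa J.R., Nakano D.K., Cohomology and support varieties for Lie
superalgebras, Trans. Amer. Math. Soc. 362 (2010), 6551--6590

[Br] Brundan J., Kazhdan--Lusztig polynomials and character formulae for the Lie
superalgebra $\mathfrak{gl}(m\vert n)$, J. Amer. Math. Soc. 16 (2003), 185--231

[BS2] Brundan J., Stroppel C., Highest weight categories arising from Khovanov's diagram
algebra II: Koszulity, arXiv:0806.3472

[BS4] Brundan J., Stroppel C., Highest weight categories arising from Khovanov's diagram
algebra IV: the general linear supergroup, arXiv:0907.2543

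[CKR] Chmutov M., Karpman R., Reif S., A superdimension formula for
$\mathfrak{gl}(m\vert n)$-modules, arXiv:1409.1305

[CW] Cheng S.-J., Wang W., Dualities and representations of Lie superalgebras, Graduate
Studies in Mathematics 144, AMS 2012

[EnS] Enright T.J., Shelton B., Categories of highest weight modules: applications to
classical Hermitian symmetric pairs, Mem. Amer. Math. Soc. 67 (1987), no. 367

[ES] Entova-Aizenbud I., Serganova V., Balanced and neat elements in quasi-reductive Lie
superalgebras, arXiv:2608.23736

[GH] Gorelik M., Heidersdorf T., Semisimplicity of the DS functor for the orthosymplectic
Lie superalgebra, Adv. Math. 394 (2022), 108012

[GHSS] Gorelik M., Hoyt C., Serganova V., Sherman A., The Duflo--Serganova functor, vingt
ans apr\`es, J. Indian Inst. Sci. 102 (2022), 961--1000

[HW] Heidersdorf T., Weissauer R., Cohomological tensor functors on representations of the
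general linear supergroup, arXiv:1406.0321

[LS] Lascoux A., Sch\"utzenberger M.-P., Polyn\^omes de Kazhdan et Lusztig pour les
grassmanniennes, Ast\'erisque 87--88 (1981), 249--266

[Se] Serganova V., On the superdimension of an irreducible representation of a basic
classical Lie superalgebra, in: Supersymmetry in mathematics and physics, Lecture Notes in
Math. 2027 (2011), 253--273

[SS] Serganova V., Sherman A., Localization theorem for homological vector fields,
arXiv:2210.13264

[SZ] Su Y., Zhang R.B., Character and dimension formulae for general linear superalgebra,
Adv. Math. 211 (2007), 1--33

[W] Weissauer R., Model structures, categorial quotients and representations of super
commutative Hopf algebras II, The case $Gl(m\vert n)$, arXiv:1010.3217

\end{document}
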